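\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}[section]
\newcommand{\bs}{\boldsymbol}
\newcommand{\mb}{\mathbf}
\newcommand{\T}{{\mathrm{T}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\hb}{\widehat{\bs\beta}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of Asymptotic Normality for\\ Partially Linear Models over Complex Domains}\\[6pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\small
\noindent\textit{Abstract:} Wang, Wang, Lai and Gao fitted a partially linear model by penalized bivariate splines on a triangulation. They showed that the estimated coefficients are asymptotically normal, with a covariance matrix that can be estimated consistently. We derive their theorem from one deterministic inequality, which compares a residual sum of squares with the sum of squares of the noise. The only expectation to be estimated is that of a projection of the noise. The proof needs no eigenvalue bound for the spline design and no comparison of empirical and theoretical norms, and it allows the penalty to depend on the data. We also recover the rate of convergence of the fitted surface. Two conventions on the degree and the mesh are used tacitly in the original proof. We state them, and show that the theorem is false if either is omitted.

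\vspace{6pt}\noindent\textit{Key words and phrases:} Asymptotic normality, Bivariate splines, Penalty, Profile least squares, Triangulation.
\end{quotation}

\section{Introduction}

Environmental data are often collected on a region, such as an estuary, whose shoreline separates points that are close in Euclidean distance. A smoother built on a triangulation of the region respects the shoreline. When covariates are recorded too, one wants confidence intervals for their effects after adjustment for location.

The usual framework is the partially linear model
\begin{equation}\label{model}
Y_i=\mb Z_i^\T\bs\beta_0+g_0(\mb X_i)+\epsilon_i,\qquad i=1,\ldots,n.
\end{equation}
Here $\mb X_i\in\Omega\subset\mathbb R^2$ is a location, $\mb Z_i\in\mathbb R^p$ is a covariate vector, and $g_0$ is an unknown smooth function. The triples $(\mb X_i,\mb Z_i,\epsilon_i)$ are i.i.d. The error $\epsilon_i$ is independent of $(\mb X_i,\mb Z_i)$ and has mean zero and variance $\sigma^2\in(0,\infty)$.

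Root-$n$ estimation of $\bs\beta_0$ has a long history. Heckman (1986) and Rice (1986) studied smoothing splines, Robinson (1988) and Speckman (1988) kernels, and Mammen and van de Geer (1997) penalized quasi-likelihood. For complex domains, Wang, Wang, Lai and Gao (2016), henceforth WWLG, used the penalized bivariate splines of Lai and Wang (2013). Their main result, Theorem 3.1, gives the normal limit of the coefficient estimator and a consistent estimator of its covariance. The proof rests on nine lemmas. These concern, among other things, stability of the Bernstein basis, equivalence of empirical and theoretical norms, and uniform error bounds for spline fits. Wang and Wang (2021) added variable selection to the method, and Huang and Su (2021) gave general convergence rates for penalized splines.

The simplest related argument that we know, and the one closest to ours, is for unpenalized series estimators. It is due to Donald and Newey (1994); see also Cattaneo, Jansson and Newey (2018). It writes the estimation error as a ratio and splits the numerator into four signal and noise terms, which are estimated in turn. The denominator and the variance estimator need further expansions. That argument already dispenses with eigenvalue bounds for the basis, and it can be adapted to a nonrandom penalty.

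We replace all these expansions by one inequality. Fit a penalized spline to a vector of the form signal plus noise. The residual sum of squares is at least the squared distance from the noise to the span of the splines and the signal. The minimized criterion is at most its value at a good approximant of the signal. Both bounds lie within $o_P(n^{1/2})$ of the sum of squares of the noise. By polarization, the same accuracy holds for cross products of the covariates and the response. The numerator, the denominator and the covariance estimator are then read from one matrix formula, (\ref{gram}) below.

The ingredients are familiar. Projecting the noise on the span of a model and its target is standard in oracle inequalities for least squares (Rigollet and H\"utter, 2023). Squeezing a profiled criterion between two explicit bounds is the idea of Murphy and van der Vaart (2000). Our contribution is to notice that such a squeeze is accurate enough to give the whole theorem, for all admissible penalties at once. Apart from textbook probability, we quote only the classical approximation order of the spline space, a fact that involves neither data nor estimators. No lemma of WWLG is used.

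Section 2 defines the estimators and Section 3 states the results. Section 4 comments on the scope of the argument. Appendix A contains the proofs, and Appendix B contains two counterexamples. References to the conditions and results of WWLG are to their arXiv version.

\section{Triangulations and Penalized Spline Estimators}

Throughout, $c$ and $C$ are positive constants that do not depend on $n$, and $a\asymp b$ means $ca\le b\le Ca$. The Euclidean norm is $\|\cdot\|$. For a function $f$ on $\Omega$ we put $\mb f=(f(\mb X_1),\ldots,f(\mb X_n))^\T$.

\subsection{Triangulations}

Let $\Omega$ be a fixed polygonal domain with Lipschitz boundary, possibly with holes. Let $\triangle=\triangle_n$ be a nonrandom triangulation of $\Omega$ with $N$ triangles. A triangle $\tau$ has diameter $|\tau|$ and inradius $\rho_\tau$, and $|\triangle|=\max_\tau|\tau|$. An upper bound on $|\tau|/\rho_\tau$ gives a positive lower bound on the angles of $\tau$.

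\subsection{Bivariate splines}

Fix $r\ge1$ and put $d=3r+2$. The space $\Sp$ consists of the $C^r$ functions on $\Omega$ that are polynomials of degree at most $d$ on each triangle. Its dimension $K$ is at most $\binom{d+2}{2}N$. Write $|f|_{k,\infty}$ for the largest supremum norm of a $k$th order partial derivative of $f$. Derivatives of splines are taken triangle by triangle.

\begin{lemma}[Lai and Schumaker, 1998; 2007, Chapter 10]\label{approx}
Let $0\le\ell\le d$ and $f\in W^{\ell+1,\infty}(\Omega)$. There is $s_f\in\Sp$ such that
\[
|f-s_f|_{k,\infty}\le C|\triangle|^{\ell+1-k}|f|_{\ell+1,\infty},\qquad 0\le k\le\ell,
\]
where $C$ depends only on $d$, $\Omega$ and a lower bound for the angles of $\triangle$.
\end{lemma}

Roughness is measured by the quadratic form
\[
\En(s)=\int_\Omega\left\{(D_{x_1}^2s)^2+2(D_{x_1}D_{x_2}s)^2+(D_{x_2}^2s)^2\right\}dx_1dx_2,
\]
whose bilinear form we denote by $\En(\cdot,\cdot)$. If $2\le\ell\le d$, $f$ is fixed and the angles are bounded below, the cases $k=0$ and $k=2$ of Lemma \ref{approx} give
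\begin{equation}\label{jackson}
\|f-s_f\|_\infty\le C|\triangle|^{\ell+1},\qquad |s_f|_{2,\infty}\le C,\qquad \En(s_f)\le C.
\end{equation}

\subsection{Penalized spline estimators}

Let $\mb Y$ be the response vector and $\mb Z$ the $n\times p$ covariate matrix. For $\lambda\ge0$, the estimator $(\hb,\widehat g)$ minimizes
\[
\|\mb Y-\mb Z\bs\beta-\mb s\|^2+\lambda\En(s)\qquad\text{over }\bs\beta\in\mathbb R^p,\ s\in\Sp.
\]
Choose any basis of $\Sp$. Let $\mb B$ be its $n\times K$ evaluation matrix and $\mb P$ the matrix of $\En$. Define the symmetric matrix
\[
\mb M=\mb I-\mb B(\mb B^\T\mb B+\lambda\mb P)^{+}\mb B^\T,
\]
where $+$ denotes the Moore--Penrose inverse. WWLG use a basis obtained from a QR decomposition, in which our $\mb M$ is their $\mb I-\mb B\mb Q_2\mb V_{22}^{-1}\mb Q_2^\T\mb B^\T$.

The normal equations of ridge regression show that, for every $\mb w\in\mathbb R^n$,
\begin{equation}\label{var}
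\mb w^\T\mb M\mb w=\min_{s\in\Sp}\left\{\|\mb w-\mb s\|^2+\lambda\En(s)\right\},
\qquad \mb M\mb w=\mb w-\widehat{\mb s},
\end{equation}
where $\widehat s$ is a minimizer. Minimizing first over $s$ therefore gives, when $\mb Z^\T\mb M\mb Z$ is invertible,
\begin{equation}\label{est}
\hb=(\mb Z^\T\mb M\mb Z)^{-1}\mb Z^\T\mb M\mb Y,\qquad
\mb Y-\widehat{\mb Y}=\mb M(\mb Y-\mb Z\hb).
\end{equation}

The fitted vector is $\widehat{\mb Y}=\mb S\mb Y$. Here $\mb S=\mb D\mb A^+\mb D^\T$, with $\mb D=(\mb Z,\mb B)$ and $\mb A=\mb D^\T\mb D+\mathrm{diag}(\mb 0,\lambda\mb P)$. Since $\mb D^\T\mb D\le\mb A$, we have $\mb S^2\le\mb S$. The eigenvalues of $\mb S$ thus lie in $[0,1]$, and $0\le\mathrm{tr}\,\mb S\le K+p$. With $\widehat{\mb Z}=(\mb I-\mb M)\mb Z$, the variance estimators of WWLG are
\[
\widehat\sigma^2=\frac{\|\mb Y-\widehat{\mb Y}\|^2}{n-\mathrm{tr}\,\mb S},\qquad
\bs\Sigma_n=\frac{(\mb Z-\widehat{\mb Z})^\T(\mb Z-\widehat{\mb Z})}{n\widehat\sigma^2}
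=\frac{\mb Z^\T\mb M^2\mb Z}{n\widehat\sigma^2}.
\]

\section{Asymptotic Results}

Let $h_j(\mb x)=E(Z_{ij}\mid\mb X_i=\mb x)$, and put
\[
\mb V_i=\mb Z_i-(h_1(\mb X_i),\ldots,h_p(\mb X_i))^\T,\qquad
\bs\Gamma=E(\mb V_i\mb V_i^\T),\qquad \bs\Sigma=\sigma^{-2}\bs\Gamma.
\]
Write $\|s\|_{\infty,\tau}$ for the supremum of $|s|$ on $\tau$. The hypotheses listed by WWLG are as follows.

\begin{itemize}
\item[(A1)] The covariates are bounded.
\item[(A2)] The smallest eigenvalue of $E\{(1,\mb Z_i^\T)^\T(1,\mb Z_i^\T)\mid\mb X_i\}$ is at least $c$.
\item[(A3)] $E\{\epsilon_i^2I(\epsilon_i>\eta)\}\to0$ as $\eta\to\infty$.
\item[(C1)] $g_0,h_1,\ldots,h_p\in W^{\ell+1,\infty}(\Omega)$ for an integer $\ell\ge1$.
\item[(C2)] For some $F_1>0$, all $s\in\Sp$ and $\tau\in\triangle$ satisfy $\sum_{\mb X_i\in\tau}s(\mb X_i)^2\ge F_1^2\|s\|_{\infty,\tau}^2$.
\item[(C3)] For some $F_2\le CF_1$, all $s\in\Sp$ and $\tau\in\triangle$ satisfy $\sum_{\mb X_i\in\tau}s(\mb X_i)^2\le F_2^2\|s\|_{\infty,\tau}^2$.
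\item[(C4)] $N\asymp n^\gamma$, where $1/(\ell+1)\le\gamma\le1/3$.
\item[(C5)] $\lambda=o(n^{1/2}/N)$.
\item[(C6)] The triangulation is quasi-uniform, with $|\tau|/\rho_\tau\le\delta$ for all $\tau$ and a fixed $\delta$.
\end{itemize}
Assumption (A3) is automatic because $\sigma^2<\infty$. The numbers $F_1$ and $F_2$ may depend on $n$, and (C2) and (C3) need only hold with probability tending to one.

The proof of WWLG also relies on two conventions that are not in this list:
\begin{itemize}
\item[(C0)] $\ell\le d$ and $N|\triangle|^2=O(1)$.
\end{itemize}
The first is needed for the approximation order $|\triangle|^{\ell+1}$ in their Lemma D.3. The second is what their Lemma D.1 says when all coefficients equal one. It is automatic if quasi-uniformity has its usual global meaning, $|\triangle|/\min_\tau\rho_\tau\le\delta$. It also follows from the listed conditions if $\mb X_i$ has a density bounded away from zero; see (\ref{mass}). Proposition \ref{sharp} shows that neither convention can be omitted.

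Condition (C4) forces $\ell\ge2$. Together with (C0), it gives $n|\triangle|^{2\ell+2}=O(nN^{-\ell-1})=O(1)$. Hence (C0), (C4) and (C5) imply
\begin{equation}\label{rate}
2\le\ell\le d,\qquad N+n|\triangle|^{2\ell+2}=o(n^{1/2}),\qquad \lambda=o_P(n^{1/2}).
\end{equation}

\begin{theorem}\label{main}
Assume (A1), (A2), (C1), (C6) and (\ref{rate}); in particular, it suffices to assume (A1)--(A3) and (C0)--(C6). The penalty $\lambda\ge0$ may depend on the data. Then $\hb$ is unique with probability tending to one, and
\[
(n\bs\Sigma)^{1/2}(\hb-\bs\beta_0)\xrightarrow{d}N(\mb 0,\mb I),\qquad
\widehat\sigma^2\xrightarrow{P}\sigma^2,\qquad \bs\Sigma_n\xrightarrow{P}\bs\Sigma.
\]
\end{theorem}

This contains Theorem 3.1 of WWLG. It does not need (C2) or (C3), and it admits larger penalties than (C5). It also covers the choice of $\lambda$ by generalized cross-validation over a fixed grid, which WWLG use in their computations. The next result concerns the surface, with $\|f\|_{L^2}^2=\int f^2\,dP_{\mb X}$ and $P_{\mb X}$ the law of $\mb X_i$.

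\begin{theorem}\label{surface}
Under (A1)--(A3) and (C0)--(C6),
\[
\|\widehat g-g_0\|_{L^2}=O_P\{(N/n)^{1/2}\}=O_P\left(n^{-1/2}|\triangle|^{-1}\right).
\]
The same bound holds in $L^2(\Omega)$ with Lebesgue measure.
\end{theorem}

The bound in Theorem 3.2 of WWLG is $n^{-1/2}|\triangle|^{-1}$ plus nonnegative terms, so that theorem follows as well.

\begin{proposition}\label{sharp}
For each of the two parts of (C0), there is an example with $p=1$ that satisfies the other part, (A1)--(A3) and (C1)--(C6), and in which $n^{1/2}(\widehat\beta-\beta_0)\to\infty$ in probability.
\end{proposition}

\section{Concluding Remarks}

The proof of Theorem \ref{main} uses the spline space only through its dimension and the bounds (\ref{jackson}). It therefore applies to any linear space of dimension $o(n^{1/2})$ with a nonnegative quadratic penalty. All that is needed is that $g_0,h_1,\ldots,h_p$ have approximants of bounded roughness and uniform error $o(n^{-1/4})$.

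The restriction on the dimension is what allows one inequality to serve for both squares and cross products. It costs nothing here, since (C4) gives $K=O(n^{1/3})$. For larger unpenalized spaces one should use the finer expansions of Donald and Newey (1994), who allow $K=o(n)$, or of Cattaneo, Jansson and Newey (2018), who allow $K$ of order $n$.

\appendix
\section*{Appendices}

\section{A Technical Lemma and the Proofs}

\begin{lemma}\label{squeeze}
Let $\mb w=\mb f+\mb e$ with $\mb f,\mb e\in\mathbb R^n$. Let $\bs\Pi$ be the orthogonal projection onto the span $L$ of $\mb f$ and the columns of $\mb B$. For every $\lambda\ge0$, every $s\in\Sp$ and $k=1,2$,
\[
\left|\mb w^\T\mb M^k\mb w-\|\mb e\|^2\right|\le\|\bs\Pi\mb e\|^2+2\|\mb f-\mb s\|^2+\lambda\En(s).
\]
\end{lemma}

\begin{proof}
By (\ref{var}), $\mb M\mb w-\mb e=\mb f-\widehat{\mb s}\in L$, so $\|\mb M\mb w\|$ is at least the distance from $\mb e$ to $L$. Using (\ref{var}) again,
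\[
\|\mb e\|^2-\|\bs\Pi\mb e\|^2\le\|\mb M\mb w\|^2\le\mb w^\T\mb M\mb w\le\|\mb e+\mb f-\mb s\|^2+\lambda\En(s).
\]
Expand the last square. Since $\mb f-\mb s\in L$, its cross term is $2(\bs\Pi\mb e)^\T(\mb f-\mb s)\le\|\bs\Pi\mb e\|^2+\|\mb f-\mb s\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\mb V$ have rows $\mb V_i^\T$, and consider the $n\times(p+1)$ matrices
\[
\mb W=(\mb Z,\ \mb Y-\mb Z\bs\beta_0),\qquad \mb U=(\mb V,\ \bs\epsilon).
\]
Fix $\mb a\in\mathbb R^{p+1}$. Then $\mb W\mb a=\mb f+\mb e$, where $f=a_1h_1+\cdots+a_ph_p+a_{p+1}g_0$ and $\mb e=\mb U\mb a$. Given the locations, the projection $\bs\Pi$ of Lemma \ref{squeeze} is fixed, and the entries of $\mb e$ are independent and centered. Their conditional variances are bounded, by (A1). Hence
\begin{equation}\label{trace}
E\|\bs\Pi\mb e\|^2\le C\,E(\mathrm{tr}\,\bs\Pi)\le C(K+1).
\end{equation}
Lemma \ref{squeeze} with $s=s_f$, together with (\ref{jackson}) and (\ref{rate}), now gives
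\[
\left|\mb a^\T(\mb W^\T\mb M^k\mb W-\mb U^\T\mb U)\mb a\right|\le O_P(N)+Cn|\triangle|^{2\ell+2}+C\lambda=o_P(n^{1/2}).
\]
The lemma holds for all $\lambda$ simultaneously and $\bs\Pi$ does not involve $\lambda$, so this is valid for a data-dependent penalty. Letting $\mb a$ run over the coordinate vectors and their pairwise sums, we obtain
\begin{equation}\label{gram}
\mb W^\T\mb M^k\mb W=\mb U^\T\mb U+o_P(n^{1/2}),\qquad k=1,2.
\end{equation}

The rows of $\mb U$ are i.i.d. The law of large numbers and the central limit theorem give
\[
n^{-1}\mb U^\T\mb U\xrightarrow{P}\mathrm{diag}(\bs\Gamma,\sigma^2),\qquad
n^{-1/2}\mb V^\T\bs\epsilon\xrightarrow{d}N(\mb 0,\sigma^2\bs\Gamma).
\]
The matrix $\bs\Gamma$ is positive definite. Indeed, for $\mb b\in\mathbb R^p$, applying (A2) to the vector $(-\sum_jb_jh_j(\mb X_i),\mb b^\T)^\T$ gives $E\{(\mb b^\T\mb V_i)^2\mid\mb X_i\}\ge c\|\mb b\|^2$.

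Take $k=1$ in (\ref{gram}). The upper left block shows that $\mb Z^\T\mb M\mb Z$ is invertible with probability tending to one. With the upper right block and (\ref{est}), we get
\begin{align*}
n^{1/2}(\hb-\bs\beta_0)&=(n^{-1}\mb Z^\T\mb M\mb Z)^{-1}n^{-1/2}\mb Z^\T\mb M(\mb Y-\mb Z\bs\beta_0)\\
&=\bs\Gamma^{-1}n^{-1/2}\mb V^\T\bs\epsilon+o_P(1)\xrightarrow{d}N(\mb 0,\bs\Sigma^{-1}).
\end{align*}

Take $k=2$. By (\ref{est}), $\mb Y-\widehat{\mb Y}=\mb M\mb W\widehat{\mb a}$, where $\widehat{\mb a}^\T=((\bs\beta_0-\hb)^\T,1)\to(\mb 0^\T,1)$ in probability. Thus $n^{-1}\|\mb Y-\widehat{\mb Y}\|^2\to\sigma^2$ and $n^{-1}\mb Z^\T\mb M^2\mb Z\to\bs\Gamma$ in probability. Since $0\le\mathrm{tr}\,\mb S\le K+p=o(n)$, both $\widehat\sigma^2$ and $\bs\Sigma_n$ are consistent. \hfill$\Box$

\subsection{Proof of Theorem \ref{surface}}

We work on the event where (C2) and (C3) hold. Let $n_\tau$ count the locations in $\tau$. By (C6), each point lies in a bounded number of triangles, so $n\le\sum_\tau n_\tau\le Cn$. Taking $s=1$ in (C2) and (C3) gives $F_1^2\le n_\tau\le F_2^2$. Therefore $F_1^2\asymp F_2^2\asymp n/N$.

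For a triangle $\tau$ of largest probability, $n_\tau$ is binomial with mean at least $n/N\to\infty$. Hence $n_\tau/\{nP_{\mb X}(\tau)\}\to1$ in probability, and it follows that
\begin{equation}\label{mass}
\max_\tau P_{\mb X}(\tau)\le C/N.
\end{equation}
So far (C0) has not been used. If the density is bounded below, (\ref{mass}) and (C6) give $|\triangle|^2\le C/N$, as claimed in Section 3.

Put $s=s_{g_0}$ and $u=\widehat g-s\in\Sp$. Summing (C2) over the triangles and using (\ref{mass}), we find
\begin{equation}\label{norms}
\sum_\tau\|u\|_{\infty,\tau}^2\le C\frac Nn\|\mb u\|^2,\qquad \|u\|_{L^2}^2\le\frac Cn\|\mb u\|^2.
\end{equation}
The second bound also holds for Lebesgue measure, because each triangle has area at most $|\triangle|^2\le C/N$.

Map $\tau$ affinely to a fixed triangle and use the equivalence of norms on polynomials of degree at most $d$. This bounds the second derivatives of $u$ on $\tau$ by $C\rho_\tau^{-2}\|u\|_{\infty,\tau}$. The area of $\tau$ is at most $\delta^2\rho_\tau^2$, and $|s|_{2,\infty}\le C$. By the Cauchy--Schwarz inequality and (\ref{norms}),
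\[
|\En(s,u)|\le C\sum_\tau\|u\|_{\infty,\tau}\le CNn^{-1/2}\|\mb u\|.
\]

The normal equation for $\widehat g$ in the direction $u$ reads
\[
\|\mb u\|^2+\lambda\En(u)=\mb u^\T\left\{\bs\epsilon+\mb g_0-\mb s-\mb Z(\hb-\bs\beta_0)\right\}-\lambda\En(s,u).
\]
Let $\bs\Pi$ be the projection of Lemma \ref{squeeze} for $\mb f=\mb g_0$. Then $\mb u^\T\bs\epsilon=\mb u^\T\bs\Pi\bs\epsilon$, and so
\[
\|\mb u\|\le\|\bs\Pi\bs\epsilon\|+\|\mb g_0-\mb s\|+\|\mb Z(\hb-\bs\beta_0)\|+C\lambda Nn^{-1/2}.
\]
The four terms are $O_P(N^{1/2})$, $O(1)$, $O_P(1)$ and $o(1)$, by (\ref{trace}), (\ref{jackson}), Theorem \ref{main} and (C5), respectively. Now (\ref{norms}) and $\|g_0-s\|_\infty=O(n^{-1/2})$ give the rate $(N/n)^{1/2}$. This is $O(n^{-1/2}|\triangle|^{-1})$ by (C0). \hfill$\Box$

\section{Proof of Proposition \ref{sharp}}

This appendix is not used in the proofs of the theorems. One construction, with a parameter $\kappa\ge1$, gives both examples.

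\medskip\noindent\textit{The model.} Let $\Omega=\{0\le x_2\le x_1\le1\}$, and let $\mb X$ have density proportional to $x_1^{2\kappa-2}$. Put $g_0(\mb x)=h_1(\mb x)=x_1^{d+1}$ and $Z=g_0(\mb X)+V$. Here $V$ is a fair random sign, $\epsilon$ is standard normal, and $\mb X,V,\epsilon$ are independent. Take $\lambda=1$. Then (A1)--(A3) hold, (C1) holds for every $\ell$, and (C5) holds whenever (C4) does.

\medskip\noindent\textit{The triangulation.} For $0<\gamma\le1/3$, let $J=\lceil n^{\gamma/2}\rceil$ and $t_j=(j/J)^{1/\kappa}$. The vertices are $v_{00}=(0,0)$ and $v_{ji}=t_j(1,i/j)$, for $1\le j\le J$ and $0\le i\le j$. The strip $t_{j-1}\le x_1\le t_j$ is divided into the triangles
\[
\langle v_{j-1,i},v_{ji},v_{j,i+1}\rangle\quad(0\le i<j),\qquad
\langle v_{j-1,i},v_{j-1,i+1},v_{j,i+1}\rangle\quad(0\le i<j-1).
\]
Thus $N=J^2$. Since $t_j-t_{j-1}\asymp t_j/j$, a triangle in strip $j$ has diameter $\asymp t_j/j$ and area $\asymp(t_j/j)^2$. This gives (C6).

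For $j\ge2$, the density varies by a bounded factor on each triangle, and the triangle has probability $\asymp t_j^{2\kappa}/j^2=1/N$. For $j=1$, the triangle has probability $1/N$ and carries a scaled copy of the law of $\mb X$. By equivalence of norms on a reference triangle,
\[
E\{q(\mb X)^2I(\mb X\in\tau)\}\asymp N^{-1}\|q\|_{\infty,\tau}^2
\]
uniformly over $\tau$ and over polynomials $q$ of degree at most $d+1$.

In the Bernstein basis of $\tau$, the coefficients of $q$ are at most $C\|q\|_{\infty,\tau}$ in absolute value. Over all triangles there are $O(N)$ products of two basis polynomials of the same triangle. Each product, restricted to its triangle, has a sample mean with variance $O\{1/(nN)\}$. For fixed $\eta>0$, Chebyshev's inequality shows that all these sample means are within $\eta/N$ of their expectations, except with probability $O(N^2/n)=o(1)$. Choosing $\eta$ small, we obtain with probability tending to one
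\begin{equation}\label{design}
\sum_{\mb X_i\in\tau}q(\mb X_i)^2\asymp\frac nN\|q\|_{\infty,\tau}^2\qquad\text{for all such $\tau$ and $q$.}
\end{equation}
This gives (C2) and (C3).

\medskip\noindent\textit{The bias.} Let $s\in\Sp$. On the horizontal diameter of the incircle of $\tau$, the function $g_0-s$ is a monic polynomial of degree $d+1$ in $x_1$. Hence $\|g_0-s\|_{\infty,\tau}\ge c|\tau|^{d+1}$. Almost surely no location lies on an edge, so (\ref{var}) and (\ref{design}) give, with probability tending to one,
\[
b_n:=\mb g_0^\T\mb M\mb g_0\ge c\,\frac nN\sum_\tau|\tau|^{2d+2}.
\]
By (\ref{est}),
\[
\widehat\beta-\beta_0=\frac{b_n+\mb V^\T\mb M\mb g_0+\mb Z^\T\mb M\bs\epsilon}{\mb Z^\T\mb M\mb Z}.
\]
We have $\mb 0\le\mb M\le\mb I$ by (\ref{var}), so the last two terms in the numerator have second moments $O(n)$. The denominator is at most $4n$. It is at least $n-O_P(N)$, by the lower bound in the proof of Lemma \ref{squeeze} and (\ref{trace}). It therefore suffices to make $b_n/n^{1/2}\to\infty$.

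\medskip\noindent(i) Take $\kappa=1$, $\ell=2d+2$ and $\gamma=1/(2d+3)$. Then (C4) holds, and all diameters are $\asymp N^{-1/2}$, so $N|\triangle|^2=O(1)$. We get $b_n\ge cnN^{-d-1}\asymp n^{(d+2)/(2d+3)}$.

\medskip\noindent(ii) Take $\kappa=3(d+1)$, $\ell=2$ and $\gamma=1/3$. Then (C4) holds and $\ell\le d$. The first triangle has diameter at least $N^{-1/(2\kappa)}$, so $b_n\ge cnN^{-4/3}\asymp n^{5/9}$.

\medskip\noindent Both exponents exceed $1/2$. \hfill$\Box$

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{3pt}

\hspace*{-1.5em}Cattaneo, M. D., Jansson, M., and Newey, W. K. (2018), ``Alternative asymptotics and the partially linear model with many regressors,'' \textit{Econometric Theory}, 34, 277--301.

Donald, S. G. and Newey, W. K. (1994), ``Series estimation of semilinear models,'' \textit{Journal of Multivariate Analysis}, 50, 30--40.

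Heckman, N. E. (1986), ``Spline smoothing in a partly linear model,'' \textit{Journal of the Royal Statistical Society, Series B}, 48, 244--248.

Huang, J. Z. and Su, Y. (2021), ``Asymptotic properties of penalized spline estimators in concave extended linear models: rates of convergence,'' arXiv:2105.06367.

Lai, M. J. and Schumaker, L. L. (1998), ``On the approximation power of bivariate splines,'' \textit{Advances in Computational Mathematics}, 9, 251--279.

Lai, M. J. and Schumaker, L. L. (2007), \textit{Spline Functions on Triangulations}, Cambridge University Press.

Lai, M. J. and Wang, L. (2013), ``Bivariate penalized splines for regression,'' \textit{Statistica Sinica}, 23, 1399--1417.

Mammen, E. and van de Geer, S. (1997), ``Penalized quasi-likelihood estimation in partial linear models,'' \textit{The Annals of Statistics}, 25, 1014--1035.

Murphy, S. A. and van der Vaart, A. W. (2000), ``On profile likelihood,'' \textit{Journal of the American Statistical Association}, 95, 449--465.

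Rice, J. (1986), ``Convergence rates for partially splined models,'' \textit{Statistics \& Probability Letters}, 4, 203--208.

Rigollet, P. and H\"utter, J.-C. (2023), \textit{High-Dimensional Statistics}, lecture notes, arXiv:2310.19244.

Robinson, P. M. (1988), ``Root-$N$-consistent semiparametric regression,'' \textit{Econometrica}, 56, 931--954.

Speckman, P. (1988), ``Kernel smoothing in partial linear models,'' \textit{Journal of the Royal Statistical Society, Series B}, 50, 413--436.

Wang, G. and Wang, J. (2021), ``On selection of semiparametric spatial regression models,'' arXiv:2106.00914.

Wang, L., Wang, G., Lai, M. J., and Gao, L. (2016), ``Efficient estimation of partially linear models for spatial data over complex domains,'' arXiv:1605.08737. Journal version: \textit{Statistica Sinica}, 30 (2020), 347--369.

\endgroup
\end{document}
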